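\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}
\setlist[enumerate,2]{label={\upshape(\alph*)}}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conv}{Conventions and notation}
\newtheorem*{org}{Organization}

\renewcommand{\AA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\FFF}{\mathsf{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
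\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\ker}{\operatorname{Ker}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\DeclareMathOperator{\torf}{\mathsf{torf}}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\WR}{\mathsf{W}_R}
\DeclareMathOperator{\kker}{\mathsf{ker}}
\newcommand{\iso}{\cong}
\newcommand{\defl}{\twoheadrightarrow}
\numberwithin{equation}{section}

\begin{document}
\title{ICE-closed subcategories and their kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
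  Enomoto and Sakai proved that a subcategory of an abelian length category is closed under images, cokernels and extensions exactly when it is a torsion class in a wide subcategory. We give a direct proof, which consists of one pushout and one application of the snake lemma to extensions. It needs no theory of torsion pairs and no finiteness assumption, so the theorem holds in every abelian category. For length categories, the same method gives self-contained proofs of their results on hearts of intervals of torsion classes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}
\subsection{Background}
Torsion classes and wide subcategories of an abelian category share three closure properties: they are closed under Images, Cokernels and Extensions. Subcategories with these properties were named \emph{ICE-closed} by Enomoto \cite{rigid}. Enomoto and Sakai \cite{ES} showed that, in an abelian length category, each of them is a torsion class in a wide subcategory. This theorem underlies their theory of wide $\tau$-tilting modules.

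The proof in \cite{ES} passes through the lattice of torsion-free classes. An argument in three steps, two of them inductions, realizes an ICE-closed subcategory as the heart of an interval $[\GG,\FF]$. This heart is shown to lie in the wide subcategory $\WR(\FF)$ of Ingalls--Thomas and Marks--\v{S}\v{t}ov\'{\i}\v{c}ek \cite{IT,MS}. The conclusion is then drawn from results of Asai and Pfeifer on wide intervals \cite{AP}, together with a lemma saying that their reduction preserves hearts.

Two related results do not assume finite length. Stanley and van Roosmalen \cite[Corollary 3.5]{SR} had proved the theorem for \emph{hereditary} abelian categories. For an arbitrary abelian category, Kobayashi and Saito \cite[Section 3]{KS} described ICE-closed subcategories as Serre subcategories of torsion classes. There the ambient subcategory is an exact category which need not be abelian.

\subsection{Main results}
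We construct the wide subcategory directly, by adjoining kernels once and then closing under extensions. Write $\kker\CC$ for the subcategory of kernels of morphisms between objects of $\CC$, and $\Filt$ for the extension closure.

\begin{theoremi}[= Theorem \ref{thm:main}]\label{thm:a}
  A subcategory $\CC$ of an arbitrary abelian category $\AA$ is ICE-closed if and only if it is a torsion class in some wide subcategory $\WW$ of $\AA$. In this case one can take $\WW=\Filt(\kker\CC)$.
\end{theoremi}

Call $(\XX,\YY)$ a \emph{KC pair} if every morphism from an object of $\XX$ to an object of $\YY$ has its Kernel in $\XX$ and its Cokernel in $\YY$. The theorem amounts to saying that $(\WW,\WW)$ and $(\WW,\CC)$ are KC pairs. A pushout proves this with $\kker\CC$ in place of $\WW$ (Lemma \ref{lem:ker}), and the snake lemma shows that KC pairs are stable under $\Filt$ (Lemma \ref{lem:filt}). These two lemmas are the whole proof. Hearts, torsion pairs, $\WR(\FF)$ and the results of \cite{AP} do not enter it. We are not aware of an earlier proof of Theorem \ref{thm:a} for all abelian categories.

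The ingredients have the following precedents. The closest is \cite[Section 3]{SR}, from which the idea of adjoining kernels comes: in the hereditary case $\kker\CC$ is already wide. This fails in general (Example \ref{ex:cyclic}). The subcategory $\Filt(\kker\CC)$ appears in \cite[Theorem 4.3]{ES}, where its wideness is deduced \emph{from} the theorem by means of composition series. The condition defining a KC pair is the one relating consecutive terms of a narrow sequence, see \cite[Section 4]{SR} and \cite[Section 3]{sakai}. Lemma \ref{lem:filt} is a d\'evissage of the kind used in \cite[1.2]{ringel} and \cite[Proposition 3.3]{MS}, and pushouts like ours occur in \cite[Proposition 3.1]{ES} and, dually, in \cite[Proposition 2.12]{IT}. Our contribution is the observation that $\kker\CC$ is always closed under kernels and cokernels, and that this leads to the theorem at once.

The form of the theorem given in \cite[Corollary 3.5]{ES} also names a wide subcategory, namely $\WR(\FFF(\CC))$, where $\FFF(\CC)$ is the torsion-free class generated by $\CC$. Proposition \ref{prop:wr} shows that it equals ours, again in any abelian category. We can then reverse the order of \cite{ES}, and obtain its results on the \emph{heart} $\TT\cap\UU^\perp$ of an interval $[\UU,\TT]$ of torsion classes.

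\begin{theoremi}[= Theorem \ref{thm:heart}; {\cite[Proposition 3.1, Theorem 3.4]{ES}}]\label{thm:b}
  Suppose that $\AA$ is an abelian length category.
  \begin{enumerate}
    \item Each ICE-closed subcategory of $\AA$ equals $\TT\cap\UU^\perp$ for some torsion classes $\UU\subseteq\TT$.
    \item For torsion classes $\UU\subseteq\TT$, these three conditions are equivalent:
    \begin{enumerate}
      \item $\TT\cap\UU^\perp$ is ICE-closed.
      \item $\TT'\cap\UU^\perp$ is wide for some torsion class $\TT'\supseteq\TT$.
      \item $\TT$ is contained in the join $\UU^+$ of $\UU$ and all torsion classes covering $\UU$.
    \end{enumerate}
  \end{enumerate}
\end{theoremi}

We do not revisit the applications to $\tau$-tilting theory given in \cite{ES}.

\begin{org}
  Section \ref{sec:2} introduces KC pairs, and Section \ref{sec:3} proves Theorem \ref{thm:a}. Section \ref{sec:4}, which is not needed for Theorem \ref{thm:a}, contains the comparison with $\WR(\FFF(\CC))$ and the proof of Theorem \ref{thm:b}.
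\end{org}

\begin{conv}
  The letter $\AA$ stands for an abelian category, \emph{with no finiteness condition before Section \ref{sec:heart}}. Subcategories are full, closed under isomorphisms, and contain $0$.
\end{conv}

\section{Preliminaries on KC pairs}\label{sec:2}
Our terminology for subcategories agrees with \cite{ES}. In particular, a torsion class is not required to be part of a torsion pair.

\begin{definition}
  An extension-closed subcategory $\CC$ of $\AA$ is called
  \begin{enumerate}
    \item a \emph{torsion class} (resp. \emph{torsion-free class}) if it contains all quotients (resp. subobjects) of its objects,
    \item \emph{wide} if it contains the kernel and the cokernel of each morphism between its objects,
    \item \emph{ICE-closed} if it contains the image and the cokernel of each morphism between its objects.
  \end{enumerate}
\end{definition}

A wide subcategory is abelian, with kernels and cokernels computed in $\AA$, so we can speak of torsion classes in it. The smallest extension-closed subcategory containing $\XX$ is written $\Filt\XX$. Its objects are those having a finite filtration with factors in $\XX$.

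\begin{definition}
  A pair $(\XX,\YY)$ of subcategories of $\AA$ is a \emph{KC pair} if $\ker\varphi\in\XX$ and $\coker\varphi\in\YY$ for every $\varphi\colon X\to Y$ with $X\in\XX$ and $Y\in\YY$.
\end{definition}

\begin{lemma}\label{lem:filt}
  If $(\XX,\YY)$ is a KC pair, then so are $(\Filt\XX,\YY)$ and $(\XX,\Filt\YY)$.
\end{lemma}
\begin{proof}
  Since $(\XX,\YY)$ is a KC pair in $\AA$ exactly when $(\YY,\XX)$ is one in $\AA^{\mathrm{op}}$, we only treat $(\Filt\XX,\YY)$. Let $\EE$ consist of the objects $M$ such that every morphism from $M$ to an object of $\YY$ has kernel in $\Filt\XX$ and cokernel in $\YY$. As $\XX\subseteq\EE$, it is enough to see that $\EE$ is extension-closed.

  Let $L\subseteq M$ with $L,M/L\in\EE$, and let $\varphi\colon M\to Y$ with $Y\in\YY$. Write $\varphi'\colon L\to Y$ for the restriction of $\varphi$. We have a commutative diagram with exact rows:
  \[
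  \begin{tikzcd}
    0 \rar & L \rar \dar[twoheadrightarrow] & M \rar \dar["\varphi"] & M/L \rar \dar["\varphi''"] & 0 \\
    0 \rar & \im\varphi' \rar & Y \rar & \coker\varphi' \rar & 0.
  \end{tikzcd}
  \]
  From $L\in\EE$ we get $\ker\varphi'\in\Filt\XX$ and $\coker\varphi'\in\YY$. Then $M/L\in\EE$ gives $\ker\varphi''\in\Filt\XX$ and $\coker\varphi''\in\YY$. By the snake lemma, $0\to\ker\varphi'\to\ker\varphi\to\ker\varphi''\to0$ is exact and $\coker\varphi\iso\coker\varphi''$. Hence $M\in\EE$.
\end{proof}

\section{Characterization of ICE-closed subcategories}\label{sec:3}
The next proof uses each of the three closure properties once.

\begin{lemma}\label{lem:ker}
  Let $\CC$ be ICE-closed and put $\KK:=\kker\CC$. Then $(\KK,\CC)$ and $(\KK,\KK)$ are KC pairs.
\end{lemma}
\begin{proof}
  Let $\varphi\colon X\to C$ with $X\in\KK$ and $C\in\CC$. As $\CC$ is closed under \emph{images}, $X$ is the kernel of an epimorphism $C_0\defl C_1$ with $C_0,C_1\in\CC$. Form the pushout
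  \begin{equation}\label{eq:po}
  \begin{tikzcd}
    0 \rar & X \rar \dar["\varphi"'] \ar[rd, phantom, "{\rm p.o.}"] & C_0 \rar \dar["\psi"] & C_1 \rar \dar[equal] & 0 \\
    0 \rar & C \rar & E \rar & C_1 \rar & 0.
  \end{tikzcd}
  \end{equation}
  Closure under \emph{extensions} gives $E\in\CC$. Thus $\ker\psi\in\KK$, and closure under \emph{cokernels} gives $\coker\psi\in\CC$. Since $\ker\varphi\iso\ker\psi$ and $\coker\varphi\iso\coker\psi$ by the snake lemma, $(\KK,\CC)$ is a KC pair.

  Now let $\varphi\colon X\to Y$ with $X,Y\in\KK$, and choose an exact sequence $0\to Y\xrightarrow{\iota}D_0\to D_1$ with $D_0,D_1\in\CC$. The first paragraph shows $\ker\varphi=\ker(\iota\varphi)\in\KK$ and $D_0/\im\varphi=\coker(\iota\varphi)\in\CC$. Hence $\coker\varphi=Y/\im\varphi$, being the kernel of $D_0/\im\varphi\to D_1$, lies in $\KK$.
\end{proof}

\begin{theorem}\label{thm:main}
  For a subcategory $\CC$ of $\AA$, these three conditions are equivalent:
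  \begin{enumerate}
    \item $\CC$ is ICE-closed.
    \item $\WW:=\Filt(\kker\CC)$ is wide, and $\CC$ is a torsion class in $\WW$.
    \item Some wide subcategory of $\AA$ contains $\CC$ as a torsion class.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) $\Rightarrow$ (2):
  By Lemmas \ref{lem:ker} and \ref{lem:filt}, both $(\WW,\WW)$ and $(\WW,\CC)$ are KC pairs. The first says that the extension-closed subcategory $\WW$ is wide. It contains each $C\in\CC$, as $C=\ker(C\to0)$. If $\pi\colon C\defl M$ is an epimorphism with $C\in\CC$ and $M\in\WW$, then $\ker\pi\in\WW$, so the second pair gives $M\iso\coker(\ker\pi\to C)\in\CC$. Since $\CC$ is also extension-closed, it is a torsion class in $\WW$.

  (2) $\Rightarrow$ (3): There is nothing to prove.

  (3) $\Rightarrow$ (1):
  The image and the cokernel of a morphism in $\CC$ lie in the wide subcategory and are quotients of objects of $\CC$, so they lie in $\CC$. An extension of two objects of $\CC$ also lies in the wide subcategory, and hence in $\CC$.
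\end{proof}

This completes the proof of Theorem \ref{thm:a}. By its construction, $\WW$ is the smallest wide subcategory containing $\CC$. In contrast to the hereditary case, $\Filt$ cannot be omitted.

\begin{example}\label{ex:cyclic}
  Let $\Lambda$ be the path algebra of $1\rightleftarrows2$ over a field, modulo the paths of length two. Its indecomposable modules are the simples $S_1,S_2$ and their projective covers $P_1,P_2$, which are injective. For the torsion class $\CC=\add(P_1\oplus S_1)$, the subcategory $\kker\CC$ contains $S_1$ and $S_2=\ker(P_1\defl S_1)$. It does not contain their extension $P_2$, since this injective module is not a summand of an object of $\CC$.
\end{example}

\section{Torsion-free classes and hearts of intervals}\label{sec:4}
\subsection{The wide subcategory of a torsion-free class}
For a torsion-free class $\FF$, let $\WR(\FF)$ consist of the objects $X\in\FF$ such that every morphism from $X$ to an object of $\FF$ has its cokernel in $\FF$. The next lemma is essentially the dual of \cite[Proposition 2.12]{IT}.

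\begin{lemma}\label{lem:wr}
  Let $\FF$ be a torsion-free class and $\VV:=\WR(\FF)$.
  \begin{enumerate}
    \item $(\VV,\FF)$ is a KC pair.
    \item If a quotient of an object of $\VV$ lies in $\FF$, then it lies in $\VV$.
    \item $\VV$ is wide.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $\varphi\colon X\to F$ with $X\in\VV$ and $F\in\FF$. Then $\ker\varphi$, $\im\varphi$ and $\coker\varphi$ lie in $\FF$. Given $\gamma\colon\ker\varphi\to F'$ with $F'\in\FF$, push out $0\to\ker\varphi\to X\to\im\varphi\to0$ along $\gamma$ as in \eqref{eq:po}. The new middle term $E$ lies in $\FF$, so $\coker\gamma\iso\coker(X\to E)\in\FF$. Thus $\ker\varphi\in\VV$.

  (2) Precomposition with an epimorphism does not change the cokernel.

  (3) By (1) and (2), $\VV$ is closed under kernels and cokernels. We have $\Filt\VV\subseteq\FF$, and $(\Filt\VV,\FF)$ is a KC pair by Lemma \ref{lem:filt}. Hence $\Filt\VV\subseteq\VV$.
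\end{proof}

Let $\Sub\CC$ consist of the subobjects of objects of $\CC$. Intersecting a filtration with a subobject shows that $\FFF(\CC):=\Filt(\Sub\CC)$ is closed under subobjects, so it is the smallest torsion-free class containing $\CC$. For length categories, the following equality is part of \cite[Theorem 4.3]{ES}. The second half of our proof follows \cite[Proposition 3.3]{MS}.

\begin{proposition}\label{prop:wr}
  If $\CC$ is ICE-closed, then $\Filt(\kker\CC)=\WR(\FFF(\CC))$. In particular, $\CC$ is a torsion class in $\WR(\FFF(\CC))$.
\end{proposition}
\begin{proof}
  Put $\WW:=\Filt(\kker\CC)$ and $\FF:=\FFF(\CC)$, so that $\WW\subseteq\FF$. For a morphism $\varphi\colon X\to Y$ and a monomorphism $\iota\colon Y\to C$, we have $\ker\varphi=\ker(\iota\varphi)$ and $\coker\varphi\subseteq\coker(\iota\varphi)$. Since $(\WW,\CC)$ is a KC pair, it follows that $(\WW,\Sub\CC)$ is one. By Lemma \ref{lem:filt} so is $(\WW,\FF)$, and therefore $\WW\subseteq\WR(\FF)$.

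  Conversely, let $X\in\WR(\FF)$ have a filtration $0=X_0\subseteq\dots\subseteq X_n=X$ with factors in $\Sub\CC$. We prove $X\in\WW$ by induction on $n$, the case $n=0$ being clear. For $n>0$, there is $\varphi\colon X\to C$ with $C\in\CC$ and $\ker\varphi=X_{n-1}$. Lemma \ref{lem:wr} (1) gives $X_{n-1}\in\WR(\FF)$ and $\coker\varphi\in\FF$. So $X_{n-1}\in\WW$ by induction, and $\im\varphi=\ker(C\to\coker\varphi)\in\WW$ because $(\WW,\FF)$ is a KC pair. Hence $X\in\WW$.
\end{proof}

\subsection{ICE intervals}\label{sec:heart}
From here on, \emph{$\AA$ is a skeletally small abelian length category}. We write $\XX^\perp$ and ${}^\perp\XX$ for the right and left $\operatorname{Hom}$-orthogonals of $\XX$. We need two basic facts on torsion pairs \cite{dickson}. First, if $\GG$ is a torsion-free class, then each object has a subobject in ${}^\perp\GG$ with quotient in $\GG$. Second, $(-)^\perp$ and ${}^\perp(-)$ are inverse order-reversing bijections between the lattices $\tors\AA$ and $\torf\AA$ of torsion and torsion-free classes.

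Under these bijections, $[\UU,\TT]$ corresponds to $[\GG,\FF]=[\TT^\perp,\UU^\perp]$. Its heart becomes $\HH_{[\GG,\FF]}:=\FF\cap{}^\perp\GG$, and $\UU^+$ corresponds to
\[
  \FF^-:=\FF\cap\bigcap\{\FF'\in\torf\AA \mid \text{$\FF$ covers $\FF'$}\}.
\]
By the first fact, each $F\in\FF$ fits into an exact sequence
\begin{equation}\label{eq:can}
  0\to H\to F\to G\to0 \qquad\text{with $H\in\HH_{[\GG,\FF]}$ and $G\in\GG$.}
\end{equation}

\begin{lemma}\label{lem:heart}
  Let $\FF\in\torf\AA$. Every torsion class $\DD$ in $\WR(\FF)$ is the heart of $[\FF\cap\DD^\perp,\FF]$.
\end{lemma}
\begin{proof}
  Clearly the heart contains $\DD$. Let $M$ be in the heart, and let $D$ be maximal among the subobjects of $M$ lying in $\DD$. Then $M/D\in\FF$, as $D\in\WR(\FF)$. The image of a morphism from an object of $\DD$ to $M/D$ lies in $\WR(\FF)$ by Lemma \ref{lem:wr} (2), hence in $\DD$. Its preimage in $M$ is then in $\DD$, so the image is zero by maximality. Thus $M/D\in\FF\cap\DD^\perp$. The projection $M\defl M/D$ therefore vanishes, and $M=D$.
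\end{proof}

The following description of $\FF^-$ is \cite[Proposition 3.3 (2)]{ES}, where it is extracted from \cite{AP}. We prove it directly. The objects $S$ in the proof are the brick labels of \cite{BCZ,DIRRT}.

\begin{lemma}\label{lem:minus}
  Let $\FF\in\torf\AA$ and $\VV:=\WR(\FF)$. Then $\FF^-=\FF\cap\VV^\perp$.
\end{lemma}
\begin{proof}
  Let $S$ be a simple object of $\VV$. By Lemma \ref{lem:wr} (1), a non-zero morphism from $S$ to an object of $\FF$ is monic with cokernel in $\FF$. So a torsion-free class $\FF'$ with $\FF\cap S^\perp\subsetneq\FF'\subseteq\FF$ contains $S$, and then contains every object of $\FF$ by induction on length. As $S\notin S^\perp$, this shows that $\FF$ covers $\FF\cap S^\perp$. Objects of $\VV$ are filtered by such $S$, so $\FF^-\subseteq\FF\cap\VV^\perp$.

  Conversely, suppose that $\FF$ covers $\FF'$, and put $\HH:=\HH_{[\FF',\FF]}$, which is non-zero by \eqref{eq:can}. For $0\neq E\in\HH$ we have $\FF'\subseteq\FF\cap E^\perp\subsetneq\FF$, and hence
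  \begin{equation}\label{eq:cover}
    \FF'=\FF\cap E^\perp.
  \end{equation}
  Choose $0\neq S\in\HH$ of minimal length. It suffices to prove $S\in\VV$, for then $\FF\cap\VV^\perp\subseteq\FF\cap S^\perp=\FF'$.

  A non-zero morphism $S\to F$ with $F\in\FF$ has its image in $\HH$, so it is monic. Take $S\subseteq E\subseteq F$ with $E/S\in{}^\perp\FF$ and $F/E\in\FF$. Then $E\in\HH$, since ${}^\perp\FF\subseteq{}^\perp\FF'$. As $S\notin\FF'$, equation \eqref{eq:cover} provides a non-zero morphism $E\to S$. Its restriction to $S$ is non-zero because $E/S\in{}^\perp\FF$. This restriction is therefore monic, and so invertible. Thus $E/S$ is a summand of $E$ and lies in $\FF\cap{}^\perp\FF=0$. We conclude that $F/S=F/E\in\FF$, so $S\in\VV$.
\end{proof}

In terms of torsion-free classes, Theorem \ref{thm:b} reads as follows.

\begin{theorem}\label{thm:heart}
  Let $\AA$ be as above.
  \begin{enumerate}
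    \item An ICE-closed subcategory $\CC$ is the heart of $[\FFF(\CC)\cap\CC^\perp,\FFF(\CC)]$.
    \item For torsion-free classes $\GG\subseteq\FF$, these three conditions are equivalent:
    \begin{enumerate}
      \item $\HH_{[\GG,\FF]}$ is ICE-closed.
      \item $\HH_{[\GG',\FF]}$ is wide for some torsion-free class $\GG'\subseteq\GG$.
      \item $\FF^-\subseteq\GG$.
    \end{enumerate}
    When they hold, $\HH_{[\GG,\FF]}$ is a torsion class in each $\HH_{[\GG',\FF]}$ as in {\upshape(b)}, and in $\WR(\FF)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) Combine Proposition \ref{prop:wr} and Lemma \ref{lem:heart}.

  (2) Put $\HH:=\HH_{[\GG,\FF]}$ and $\VV:=\WR(\FF)$.

  (a) $\Rightarrow$ (c): Here we argue as in \cite[Theorem 3.4]{ES}. Let $\varphi\colon X\to F$ with $X\in\HH$ and $F\in\FF$, and consider \eqref{eq:can}. Since $X\in{}^\perp\GG$, we have $\im\varphi\subseteq H$. So $\coker\varphi$ is an extension of $G$ by $H/\im\varphi\in\HH$, and lies in $\FF$. Hence $\HH\subseteq\VV$. Now Lemma \ref{lem:minus} and \eqref{eq:can} give $\FF^-\subseteq\FF\cap\HH^\perp\subseteq\GG$.

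  (c) $\Rightarrow$ (b): Take $\GG':=\FF^-$. By Lemmas \ref{lem:minus} and \ref{lem:heart}, $\HH_{[\GG',\FF]}$ is the wide subcategory $\VV$.

  (b) $\Rightarrow$ (a): We have $\HH=\HH_{[\GG',\FF]}\cap{}^\perp\GG$, and ${}^\perp\GG$ is a torsion class in $\AA$. So $\HH$ is a torsion class in $\HH_{[\GG',\FF]}$, and is ICE-closed by Theorem \ref{thm:main}. The last two paragraphs also prove the final assertion.
\end{proof}

\end{document}
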